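# Trion absorption in an interacting, disordered two-dimensional electron gas: exact sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove sum rules for the absorption line of the negatively charged exciton (X⁻) in a two-dimensional electron gas. The exciton is treated as a rigid particle, and no approximation is made on the electrons. For every electrostatic potential, electron–electron interaction and stationary state, the X⁻ weight per electron is a two-body constant. The relative error is at most of order $t/E_B$, the kinetic energy per electron over the X⁻ binding energy. This order is optimal, and a local version holds in the near field. At the next order the line is redshifted by $\beta t$, where $\beta$ is the exciton-to-trion mass ratio. When the electrons avoid one another, its width is $\beta$ times the spread of their kinetic energy. One far-field spectrum thus gives the absolute density and bounds on its spatial fluctuations.

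---

A dilute two-dimensional electron gas (2DEG) shows two optical lines, the neutral exciton X and the charged exciton, or trion, X⁻ [1]. Yayon *et al.* [2] turned them into a probe of the electrons. In near-field photoluminescence (PL) they found that the X⁻ amplitude follows the local density, while its energy and width hardly vary. They then read the mean density from the far-field X⁻ line and the density fluctuations from the X width. These relations are empirical and must be calibrated by a gate sweep or a near-field scan. Astakhov *et al.* [3] developed a related method in reflectivity. For free electrons, the trion and Fermi-polaron pictures both give an X⁻ weight linear in the density [4–6], and a controlled expansion exists for a hot, clean gas [7]. Recent variational calculations include a Wigner crystal [8] or point defects [9]. To our knowledge, no result covers correlated electrons localized by a potential of unknown shape, which is where the method is used.

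We aim here to relate the X⁻ line to the 2DEG in that general situation, with controlled errors. We first prove that its weight counts the electrons, with an error that does not depend on the size of the system, the disorder or the interaction, except through the kinetic energy. We then show that its centroid and width measure that kinetic energy. Finally, we turn the far-field weight and centroid into bounds on the inhomogeneity of the density.

The system we consider is the exciton–electron model of Refs. [5–9]. With $\hbar=1$,

$$H=H_e-\frac{\Delta_R}{2M}+\sum_{i=1}^N v(R-r_i). \tag{1}$$

Here $R$ and $M$ are the exciton position and mass, and $i$ labels the $N$ electrons whose spin allows binding. The operator $H_e$ contains the kinetic energy of all electrons (mass $m$) and a total potential energy $V$, which includes the gate, the donors and the electron–electron interaction. We require only that $V$ conserve spin and that $H_e$ be defined by the usual quadratic form, so Coulomb singularities are allowed. The potential $v$ is smooth, radial and compactly supported.

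We choose units in which $E_B=1$ and $2m_r=1$, where $m_r$ is the reduced mass. Lengths are then measured in the trion radius $a=(2m_rE_B)^{-1/2}$, and

$$\frac1{2m}=\beta=\frac{M}{M+m},\qquad \frac1{2M}=1-\beta .$$

The relative Hamiltonian $h=-\Delta+v$ has a normalized ground state $\varphi>0$ at energy $-1$. We assume it has no other spectrum below $-\frac12$, and set $C=(\int\varphi)^2$. For a short-range attraction $C\to4\pi a^2$ [6].

The electrons start in an eigenstate $\Psi$ of $H_e$ with energy $E$. Put $L=H_e-E$ and $\mathcal H=H-E$. A thermal or other stationary mixture is included by taking $\Psi=\bigoplus\sqrt{p_q}\,\Psi_q$ and $L=\bigoplus(H_e-E_q)$. Let $n(r)$ and $\tau(r)$ be the particle and kinetic energy densities of the $N$ electrons. Their kinetic energy per particle is $t=\langle K\rangle$, where $K_i=-\beta\Delta_i$ and the average includes one over $i$.

Light with envelope $\gamma(R)>0$ creates the state $\gamma\Psi$. The absorption spectrum $A_\gamma(d\omega)$ is the spectral measure of $\mathcal H$ in this state. We take $\gamma\in L^2$ with $|\nabla\gamma|\le\delta\gamma$ and $|\Delta\gamma|\le\delta^2\gamma$, where $\delta\le1/32$ is the inverse spot size. We write $N_\gamma=\int\gamma^2n$ and $T_\gamma=\int\gamma^2\tau$. With the notation $y_i=y(R-r_i)$,

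$$\mathcal H\gamma\Psi=\gamma\chi-(1-\beta)(\Delta\gamma)\Psi,\qquad \chi=\sum_iv_i\Psi. \tag{2}$$

The far field is the limit $\delta\to0$ of $\gamma=\gamma_0(\delta R)$, with $\gamma_0(0)=1$. In this limit (2) tends to $\chi$ in norm. The far-field spectrum $A$ is therefore $\omega^{-2}$ times the spectral measure of $\chi$. In this normalization the X line of an empty well has weight equal to its area.

**Theorem 1.** *Let $f$ be smooth with compact support in $J=(-\frac32,-\frac12)$. There is a constant $c$, depending only on $v$, $\beta$ and $f$, such that for all $N$, $V$ and $\Psi$,*

$$\Big|\int f\,dA_\gamma-Cf(-1)N_\gamma\Big|\le c\,\big(T_\gamma+\delta N_\gamma+\delta^3\|\gamma\|^2\big). \tag{3}$$

*In the far field,*

$$\Big|\int f\,dA-Cf(-1)N\Big|\le c\,Nt. \tag{4}$$

Taking $f=1$ near $-1$ shows that the X⁻ weight is $CN[1+O(t/E_B)]$. Taking $f(-1)=0$ shows that only a fraction $O(t/E_B)$ of it can lie at a fixed distance from $-E_B$ within $J$, however large the potential fluctuations are. Equation (3) shows that a near-field scan of the weight maps $n$, smoothed by $\gamma^2$, in absolute units.

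To prove this we construct an approximate resolvent. For smooth $F$ supported in $J$, the Helffer–Sjöstrand formula [10] reads

$$F(\mathcal H)=\frac1\pi\int\bar\partial\tilde F(z)\,(\mathcal H-z)^{-1}\,d^2z .$$

The extension $\tilde F$ is supported in $\operatorname{Re}z\in J$, $|\operatorname{Im}z|\le1$, and $\bar\partial\tilde F$ vanishes faster than any power of $\operatorname{Im}z$. Fixed powers of $1/|\operatorname{Im}z|$ are thus harmless, and we absorb them in $\lesssim$ and $O(\cdot)$. For any vector $\xi$ and trial vectors $\Xi_z$ with residual $\mathcal R_z=(\mathcal H-z)\Xi_z-\xi$, we have

$$\langle\xi,(\mathcal H-z)^{-1}\xi\rangle=\langle\xi,\Xi_z\rangle-\langle\Xi_{\bar z},\mathcal R_z\rangle+\langle\mathcal R_{\bar z},(\mathcal H-z)^{-1}\mathcal R_z\rangle. \tag{5}$$

Residuals are computed from the product rule. For an electronic vector $\Phi$,

$$\mathcal H(y_i\Phi)=(hy)_i\Phi+y_iL\Phi+2\beta(\nabla y)_i\cdot\nabla_i\Phi+y_i\Phi\sum_{j\ne i}v_j. \tag{6}$$

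Since $L\Psi=0$, the potential $V$ drops out when $\Phi=\Psi$.

Let $b(\rho)=\frac12\exp(-\frac12\sqrt{1+\rho^2})$, and call $y$ *localized* if $y$ and each of its derivatives are $\lesssim b$. Then $(h-z)^{-1}y$ is also localized. Indeed, its derivatives are bounded by elliptic regularity, and it equals $(-\Delta-z)^{-1}[y-v(h-z)^{-1}y]$. The free kernel decays at the rate $\operatorname{Re}\sqrt{-z}\ge2^{-1/2}>\frac12$. In particular, $u=(h-z)^{-1}v$ is localized and radial.

Let us first bound the probability that two electrons are close to the exciton. Put

$$S=\sum_ib_i,\qquad \Pi=\sum_{i\ne j}b_ib_j,\qquad G^2=\sum_ib_i|\nabla_i\Psi|^2,\qquad D=\Pi|\Psi|^2+G^2 .$$

We use the local exclusion argument of Ref. [11]. In a square $B$ of side $\ell$, the $j$th excited Neumann level is $\gtrsim j/\ell^2$. Fix which $N_B$ electrons lie in $B$, and fix the positions of the others. Antisymmetry forces a kinetic energy $\gtrsim N_B(N_B-1)/\ell^2$ inside $B$, so

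$$\langle N_B(N_B-1)\rangle\lesssim\ell^2\int_B\tau. \tag{7}$$

Now integrate (7) over the centre of $B$. A pair closer than $\ell/2$ lies in $B$ for a set of centres of area at least $\ell^2/4$. The mean number of such pairs, weighted by $\gamma^2(r_i)$, is therefore $\lesssim\ell^2e^{3\delta\ell}T_\gamma$. Also $\int\gamma^2b_ib_j\,dR\lesssim\gamma^2(r_i)e^{-|r_i-r_j|/4}$. The sum over $\ell=1,2,\dots$ converges because $3\delta<\frac18$. The term $G^2$ is bounded directly by the kinetic energy. Integrating over all coordinates, we obtain

$$\int\gamma^2D\lesssim T_\gamma. \tag{8}$$

Dense clusters would produce higher powers of $S$, which (8) does not control, so we remove them from the trial vector. Let $s=s(S)$ be a smooth cutoff, equal to 1 for $S\le1$ and to 0 for $S\ge2$. Because $b\le\frac12$,

$$\Pi\ge S^2-S/2\ge S^2/2\qquad\text{whenever } S\ge1 .$$

With $Y=\sum_iu_i$, Eq. (6) gives $(\mathcal H-z)sY\Psi-\chi=d+\mathcal R'$, where

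$$d=2\beta s\sum_i(\nabla u)_i\cdot\nabla_i\Psi,\qquad \mathcal R'=(s-1)\chi+s\Psi\sum_{i\ne j}u_iv_j+[\mathcal H,s]Y\Psi .$$

The commutator involves only the kinetic energy and is supported where $1\le S\le2$. Using $|Y|\lesssim S$ and $\sum_ib_i|\nabla_i\Psi|\le\sqrt S\,G$, we find

$$|\mathcal R'|\lesssim 1_{S\ge1}S|\Psi|+1_{S\le2}\Pi|\Psi|+1_{1\le S\le2}G .$$

Hence, pointwise,

$$\begin{aligned}
&|\mathcal R'|^2+|d|^2+|sY\Psi||\mathcal R'|\lesssim D,\\
&\bar\chi\,sY\Psi=\sum_iv_iu_i|\Psi|^2+O(D),\\
&sY\bar\Psi\,d=2\beta\sum_iu_i(\nabla u)_i\cdot\bar\Psi\nabla_i\Psi+O(D).
\end{aligned}\tag{9}$$

In the last two lines, the terms with two different electrons are $O(D)$ by the Cauchy–Schwarz inequality. Replacing $s$ by 1 in the remaining terms affects only the region $S\ge1$, and also costs $O(D)$.

We now apply (5) with $\xi=\gamma\chi$ and $\Xi_z=\gamma sY\Psi$. The envelope adds the residual $[\mathcal H,\gamma]sY\Psi$. This is $\lesssim\delta\gamma1_{S\le2}S|\Psi|$ and contributes $O(T_\gamma+\delta N_\gamma)$. Multiply (9) by $\gamma^2$ and integrate. In the explicit sums, $\gamma^2(R)$ may be replaced by $\gamma^2(r_i)$ at a cost $O(T_\gamma+\delta N_\gamma)$. The last sum then vanishes on integration over $R$, because $u\nabla u$ is odd. By (8),

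$$\langle\gamma\chi,(\mathcal H-z)^{-1}\gamma\chi\rangle=N_\gamma\langle v,(h-z)^{-1}v\rangle+O(T_\gamma+\delta N_\gamma).$$

Apply the Helffer–Sjöstrand formula with $F=f/\omega^2$. Since $v\varphi=\Delta\varphi-\varphi$, we have $\langle v,F(h)v\rangle=f(-1)\langle\varphi,v\rangle^2=Cf(-1)$. It remains to include the second term of (2). Its norm is at most $\delta^2\|\gamma\|$, while $\|\gamma\chi\|^2\lesssim N_\gamma+T_\gamma$. It therefore contributes $O(\delta N_\gamma+\delta T_\gamma+\delta^3\|\gamma\|^2)$. This proves (3). Since $\|\gamma\|^2\propto\delta^{-2}$, the limit $\delta\to0$ gives (4). ∎

Two realistic features can be added to the far-field result. The first is the $\rho^{-4}$ polarization tail of $v$ [12]. If $v$ and its derivatives decay this fast, run the proof with $\gamma=1$ and $b=\frac12(1+\rho^2)^{-2}$. Then $\int b_ib_j\,dR\lesssim(1+|r_i-r_j|^2)^{-2}$, and the number of pairs closer than $\ell$ is $\lesssim\ell^2Nt$. Summing over dyadic $\ell$ gives (8), so (4) is unchanged.

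The second is scattering by electrons of the other spin, through a potential $v'$ with no bound state. Let the sums run over all $N'$ electrons, with total kinetic energy $T'$. The new main terms vanish because $F(-\Delta+v')=0$. However, (7) now applies only to configurations with $N_B\ge3$. Let $Q_\ell$ be $\ell^{-2}$ times the integral of $\langle N_B(N_B-1)\rangle$ over the centre of $B$, so that $Q_\ell\le N'+c\ell^2T'$.

When $N_B=2$, split the wave function on $B\times B$ into its mean and a remainder. The mean puts both electrons in the same quadrant with probability $\frac14$. By the Poincaré inequality, the norm of the remainder is at most $\ell/\pi$ times that of the gradient. Together with (7) for $N_B\ge3$, this gives

$$\sqrt{Q_{\ell/2}}\le\tfrac12\sqrt{Q_\ell}+c\ell\sqrt{T'} .$$

Iterating up to the scale $\sqrt{N'/T'}$ yields $Q_\ell\lesssim\ell^2T'[1+\ln_+(N'/T')]^2$ for $\ell\ge1$. Thus (4) holds with the error $cT'[1+\ln_+(N'/T')]^2$.

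We return to the model (1) and turn to the position and width of the line. Let $\theta$ be a smooth real window supported in $J$ and equal to 1 near $-1$. Define the far-field moments

$$M_j=\int(\omega+1)^j\theta^2\,dA .$$

Their errors involve the smoothed number of neighbours, $\nu_i=\sum_{j\ne i}e^{-|r_i-r_j|/8}$. For a family of electronic vectors $\Phi=(\Phi_i)$, set

$$\|\Phi\|_1^2=\frac1N\sum_i\langle\Phi_i,(1+\nu_i)\Phi_i\rangle,\qquad\|\Phi\|_*^2=\frac1N\sum_i\langle\Phi_i,(\nu_i+\nu_i^3)\Phi_i\rangle .$$

Below, $\partial$ acts on $r_i$ in the $i$th member of a family, and Cartesian components are summed. Define

$$\begin{aligned}
\eta&=\|\Psi\|_*^2+\|\partial\Psi\|_*^2+\|\partial^2\Psi\|_1^2+\|(\partial V)\Psi\|_1^2+\|\partial\Psi\|_1\|(\partial V)\Psi\|_1,\\
\zeta&=\|\Psi\|_*^2+\|\partial\Psi\|_*^2+\|\partial^2\Psi\|_*^2+\|\partial^3\Psi\|_1^2+\|(\partial V)\Psi\|_1^2+\|L\partial^2\Psi\|_1^2 .
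\end{aligned}$$

These are averages per electron in the unexcited gas. Since $L\partial^2\Psi=[V,\partial^2]\Psi$, they contain derivatives of $V$ but not $V$ itself.

**Theorem 2.** *Suppose $V$ is smooth and $\eta$ is finite. Let $\rho_0^2=\int\rho^2\varphi\big/\int\varphi$. With constants depending only on $v$, $\beta$ and $\theta$,*

$$M_0=CN\big(1-\tfrac12\beta\rho_0^2t\big)+O(N\eta),\qquad M_1=-CN\beta t+O(N\eta),\qquad M_2=O(N\eta). \tag{10}$$

*If $\zeta$ is also finite, then*

$$M_2=CN\beta^2\langle K^2\rangle+O\big(N\zeta+N\sqrt{\eta\zeta}\big). \tag{11}$$

To leading order, the centroid and rms width of the X⁻ line are therefore

$$\bar\omega=-E_B-\beta t,\qquad\sigma=\beta\sqrt{\langle K^2\rangle-t^2}. \tag{12}$$

Physically, the trion has the charge of the electron it replaces, so the transition changes only a mass. The same mechanism gives the second-order Doppler shift of Mössbauer lines [13]. For free electrons it is the known recoil effect [4,6], and Ref. [8] describes the trion in a Wigner crystal as a heavier oscillator. Theorem 2 establishes (12) for a general many-electron state, with error bounds.

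For the proof, define for localized $y$

$$\mathcal S[y,\Phi]=\sum_iy_i\Phi_i,\qquad\mathcal P[y,\Phi]=\sum_{i\ne j}v_jy_i\Phi_i .$$

Let $S_i=S-b_i$. From $(b_ib_j)^{1/4}\le e^{-|r_i-r_j|/8}$ we get $\int b_iS_i^k\,dR\lesssim\nu_i^k$ for $k\le3$. The Cauchy–Schwarz inequality gives

$$|\mathcal S|^2\lesssim\sum_i b_i(1+S_i)|\Phi_i|^2,\qquad|\mathcal P|^2\lesssim\sum_i b_i(1+S_i)S_i^2|\Phi_i|^2 .$$

For products involving two different electrons we use $2S_i|\Phi_k||\Phi'_i|\le|\Phi_k|^2+S_i^2|\Phi_i'|^2$, or the same inequality without $S_i$. It follows that

$$\begin{aligned}
&\|\mathcal S[y,\Phi]\|^2\lesssim N\|\Phi\|_1^2,\qquad\|\mathcal P[y,\Phi]\|^2\lesssim N\|\Phi\|_*^2,\\
&|\langle\mathcal S[y,\Phi],\mathcal P[y',\Phi']\rangle|\lesssim N\big(\|\Phi\|_*^2+\|\Phi'\|_*^2\big),\\
&\langle\mathcal S[y,\Phi],\mathcal S[y',\Phi']\rangle=\langle y,y'\rangle\sum_i\langle\Phi_i,\Phi_i'\rangle+O\Big(\sum_i\|\sqrt{\nu_i}\,\Phi_i\|^2+\|\sqrt{\nu_i}\,\Phi_i'\|^2\Big).
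\end{aligned}\tag{13}$$

We now improve the trial vector. Put $w_\alpha=-2\beta(h-z)^{-1}\partial_\alpha u$ and

$$\Xi_z=\mathcal S[u,\Psi]+\mathcal S[w_\alpha,\partial_\alpha\Psi].$$

The second term cancels the gradient term that the first produces in (6). Since $L\partial_\alpha\Psi=-(\partial_\alpha V)\Psi$, the residual for $\xi=\chi$ is

$$\mathcal R_z=-\mathcal S[w_\alpha,(\partial_\alpha V)\Psi]+2\beta\,\mathcal S[\partial_\lambda w_\alpha,\partial_\lambda\partial_\alpha\Psi]+\mathcal P[u,\Psi]+\mathcal P[w_\alpha,\partial_\alpha\Psi].$$

By (13), $\|\mathcal R_z\|^2\lesssim N\eta$. In the first two terms of (5), all contributions from $\mathcal P$ or from two different electrons are also $O(N\eta)$.

Among the one-electron contributions, those odd in $\rho$ vanish. The product of $w_\lambda\partial_\lambda\Psi$ with $w_\alpha(\partial_\alpha V)\Psi$ is bounded by the last term of $\eta$. Rotational symmetry gives $\int u\,\partial_\lambda w_\alpha=\frac12\delta_{\lambda\alpha}\int u\operatorname{div}w$. What remains is

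$$\langle\chi,(\mathcal H-z)^{-1}\chi\rangle=N\int vu+\beta\Big(\int u\operatorname{div}w\Big)\sum_i\|\nabla_i\Psi\|^2+O(N\eta). \tag{14}$$

The coefficients in (14) can be identified from the problem of one free electron of momentum $k$. Its Hamiltonian is $h_k=h+2i\beta k\cdot\nabla$, and

$$\langle v,(h_k-z)^{-1}v\rangle=\int vu+\beta k^2\int u\operatorname{div}w+O(k^3).$$

On the other hand, $h_k=e^{i\beta k\cdot\rho}(h-\beta^2k^2)e^{-i\beta k\cdot\rho}$. Its bound state $\varphi_k=e^{i\beta k\cdot\rho}\varphi$ has energy $\omega_k=-1-\beta^2k^2$, and $\langle\varphi_k,v\rangle=\omega_k\hat\varphi(\beta k)$. For $F=(\omega+1)^j\theta^2/\omega^2$ and small $k$, therefore,

$$\langle v,F(h_k)v\rangle=(-\beta^2k^2)^j\,C\big[1-\tfrac12\beta^2\rho_0^2k^2+O(k^4)\big].$$

Taylor expansion in $k$ commutes with the Helffer–Sjöstrand integral. By (14), $M_j/N$ equals this expression through order $k^2$, with $\beta k^2$ replaced by $t$, up to $O(\eta)$. This proves (10).

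For (11), write $M_2=\|g(\mathcal H)\chi\|^2$ with $g=(\omega+1)\theta/\omega$. Add to $\Xi_z$ the term $\mathcal S[y_{\lambda\alpha},\partial_\lambda\partial_\alpha\Psi]$, where $y_{\lambda\alpha}=-2\beta(h-z)^{-1}\partial_\lambda w_\alpha$. This cancels the second term of $\mathcal R_z$. The new residual consists of $\mathcal S$ terms in $(\partial V)\Psi$, $L\partial^2\Psi$ and $\partial^3\Psi$, and $\mathcal P$ terms in $\Psi$, $\partial\Psi$ and $\partial^2\Psi$. By (13), $(\mathcal H-z)^{-1}\chi=\Xi_z+O(\sqrt{N\zeta})$ in norm.

The new $\Xi_z$ is the second-order Taylor polynomial of $(h_k-z)^{-1}v$, with $ik$ replaced by $\nabla_i$, applied to $\Psi$ and summed over $i$. Since $g(h_k)v=-\beta^2k^2\sqrt C\,\varphi+O(k^3)$, integration over $z$ gives

$$g(\mathcal H)\chi=-\beta\sqrt C\,\mathcal S[\varphi,K\Psi]+O(\sqrt{N\zeta}).$$

Squaring and using (13) proves (11). ∎

To see that the errors are subleading, fix any smooth electron system with a rapidly decaying $\Psi$, and let its length scale $\ell$ grow relative to the trion radius. Then $t\propto\ell^{-2}$. Each derivative of $\Psi$ costs $\ell^{-1}$, the force costs $\ell^{-3}$, and $\Psi$ vanishes when two of the $N$ electrons meet. Hence $\eta=O(t^2)$, and the centroid law is asymptotically exact. All terms of $\zeta$ are $O(t^3)$ except the first two, which measure close encounters. The width law needs these to be much smaller than $t^2$, as expected when the Coulomb hole is much larger than the trion. The nonzero term linear in $t$ in $M_0$ shows that the order of the error in (4) cannot be improved.

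As an independent check, take one electron in the ground state of a harmonic trap of frequency $\Omega$. Equation (12) predicts a redshift and a width both equal to $\beta\Omega/2$. A point trion in this trap has frequency $\kappa\Omega$, where $\kappa=\sqrt{1-\beta}$. Its lines lie at $-E_B+(2j+1)\kappa\Omega-\Omega$, with Franck–Condon weights $(1-x)x^j$ and $x=(1-\kappa)^2/(1+\kappa)^2$. The mean and standard deviation of this series are exactly the predicted values.

Let us now see what the far-field line says about the inhomogeneity. Suppose the electrons occupy an area $\mathcal A$, with mean density $\bar n$ and spatial variance $\sigma_n^2$. Let $Z=M_0/\mathcal A$ be the X⁻ weight relative to the X line of the empty well, and let $\Delta=-E_B-\bar\omega$ be the redshift. Within the errors above,

$$\bar n=Z/C,\qquad t=\Delta/\beta. \tag{15}$$

Neither a capacitance nor an excitation intensity enters, and $C$ is the same for all wells of a given material and width.

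The Lieb–Thirring inequality states that $Nt\ge(\pi/\Lambda m)\int n^2$, and $\Lambda=1.456$ is admissible [14]. The Hoffmann-Ostenhof inequality states that $2mNt\ge\int|\nabla\sqrt n|^2$ [15]. With $t_F=\pi\bar n/m$, they give

$$\frac{\sigma_n^2}{\bar n^2}\le\Lambda\frac{t}{t_F}-1,\qquad\frac1N\int|\nabla\sqrt n|^2\le2mt. \tag{16}$$

For a short-range attraction, $t/t_F=2\Delta/(\beta^2ZE_B)$, which contains only optical data and the mass ratio.

Both bounds hold for any state and include length scales below the resolution of a near-field tip. In the Thomas–Fermi approximation at zero temperature, the first becomes an equality with $\Lambda=1$. Correlations and temperature also contribute to $t$, so in general it is only a bound. The second is an equality when each electron occupies a real, nodeless orbital in its own puddle. In that strongly localized regime, the redshift measures the puddle size $(2mt)^{-1/2}$.

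The density dependence of the X⁻ energy has been a point of disagreement. Glazov [6] obtained different shifts from the trion and simplified polaron pictures, and left their comparison open. For free electrons, (12) gives a centroid shift $-\beta E_F/2$, which is the trion-picture value. It does not determine the polaron pole or the absorption thresholds [16]. In a harmonic Wigner crystal $t\propto\bar n^{3/4}$, so the shift is not linear in the density. For electrons in separate traps, $t$ depends on the curvature of the traps but not on their depth. This is consistent with the nearly constant X⁻ energy and width observed in Ref. [2].

The results have limits. The model omits the internal structure of the exciton, and with it band-gap renormalization, which can shift measured lines [8]. It also omits disorder that acts directly on the exciton, such as well-width fluctuations. The theorems concern absorption; thermalized PL differs from it by a Boltzmann factor [7]. We have not computed the constants or derived the X linewidth. For a monolayer with $m=0.54\,m_0$, dielectric constant 4.5 and $3\times10^{11}$ electrons per cm², the harmonic model of Ref. [8] gives $t\approx3$ meV, about $0.1E_B$. In the GaAs well of Ref. [2] at $3.1\times10^{10}$ cm⁻², $t/E_B$ is about one half or more, so there the expansion is only a qualitative guide.

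To conclude, the proportionality between the X⁻ weight and the electron density holds for arbitrary electrostatic disorder and correlations, with an error controlled by the kinetic energy alone. The centroid and width of the line measure that kinetic energy. Together, the far-field weight and centroid give the absolute density and bound its fluctuations on all length scales.

---

[1] K. Kheng *et al.*, Phys. Rev. Lett. **71**, 1752 (1993); G. Finkelstein, H. Shtrikman and I. Bar-Joseph, Phys. Rev. Lett. **74**, 976 (1995).

[2] Y. Yayon, M. Rappaport, V. Umansky and I. Bar-Joseph, *Excitonic emission in the presence of a two dimensional electron gas: a microscopic understanding*, arXiv preprint (November 2000).

[3] G. V. Astakhov *et al.*, Phys. Rev. B **62**, 10345 (2000); **65**, 115310 (2002).

[4] A. Esser, E. Runge, R. Zimmermann and W. Langbein, Phys. Rev. B **62**, 8232 (2000).

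[5] R. A. Suris *et al.*, Phys. Status Solidi B **227**, 343 (2001); M. Sidler *et al.*, Nat. Phys. **13**, 255 (2017); D. K. Efimkin and A. H. MacDonald, Phys. Rev. B **95**, 035417 (2017).

[6] M. M. Glazov, J. Chem. Phys. **153**, 034703 (2020); arXiv:2004.13484.

[7] B. C. Mulkerin *et al.*, Phys. Rev. Lett. **131**, 106901 (2023); A. Tiene *et al.*, arXiv:2212.05635.

[8] H. S. Adlong, E. Dizer, R. Schmidt, A. İmamoğlu and A. Christianen, arXiv:2512.16651. See also L. Wang *et al.*, arXiv:2512.16552.

[9] M. Igrejas Barbosa, R. Schmidt and F. Pientka, arXiv:2612.24827.

[10] B. Helffer and J. Sjöstrand, Lecture Notes in Physics **345**, 118 (1989); E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge, 1995), Ch. 2.

[11] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); D. Lundholm and J. P. Solovej, Commun. Math. Phys. **322**, 883 (2013).

[12] C. Fey, P. Schmelcher, A. Imamoglu and R. Schmidt, Phys. Rev. B **101**, 195417 (2020).

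[13] R. V. Pound and G. A. Rebka, Phys. Rev. Lett. **4**, 274 (1960); B. D. Josephson, Phys. Rev. Lett. **4**, 341 (1960).

[14] E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975); R. L. Frank, D. Hundertmark, M. Jex and P. T. Nam, J. Eur. Math. Soc. **23**, 2583 (2021). Any smaller admissible $\Lambda$ can be used in Eq. (16).

[15] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[16] P. Hawrylak, Phys. Rev. B **44**, 3821 (1991).
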